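\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
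\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SU}{\mathcal{SU}}

\title{On the rationality of the universal rank two\\ Brill--Noether locus in genus 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $\SU_{12}(2,\omega,7)$, the moduli space of general curves of genus $12$ together with a stable rank two bundle with canonical determinant and seven sections, is irreducible and rational. The proof links canonical curves of genus $12$ to curves of genus $10$ in $\Gr(2,7)$, and gives explicit equations for the general curve of genus $12$ in terms of three $7\times5$ matrices and a skew form. We also deduce that $\cM_{12}$ has the Hilbert property over every number field.
\end{abstract}

\section{Introduction}

Writing down the general complex curve of a given genus is a classical problem. The moduli space $\cM_g$ is unirational for $g\le14$, by work of Severi, Sernesi \cite{Sernesi}, Chang--Ran \cite{CR} and Verra \cite{Verra}, and it has recently been proved stably rational for $g\le10$ \cite{StRat}. For $7\le g\le9$, Mukai \cite{MukaiGr,MukaiSym} gave a much more precise answer: a vector bundle with many sections realises the general canonical curve as a linear section of a homogeneous variety. This cannot go on in the same form, since the general curve of genus $10$ or $g\geq12$ does not lie on a K3 surface.

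Vector bundles remain an effective tool beyond that range. Bertram--Feinberg \cite{BF} and Mukai \cite{MukaiBN} introduced the loci $SU_C(2,\omega,k)$ of semistable rank two bundles on a curve $C$ with canonical determinant and at least $k$ sections. In genus $11$, the locus $SU_C(2,\omega,7)$ is a K3 surface, from which one recovers the K3 surface containing $C$ \cite{Mukai11}. In genus $13$, Farkas--Jensen--Payne \cite{FJP} showed that $SU_C(2,\omega,8)$ consists of three points and that the resulting triple cover of $\cM_{13}$ is unirational. These loci also appear in the recent work on the Kodaira dimension of $\overline{\cM}_{16}$, $\overline{\cM}_{19}$ and $\overline{\cM}_{20}$ \cite{FV,Farkas}.

This paper deals with the case $g=12$, which lies between the two just described. Here the largest possible number of sections is $7$, and $SU_C(2,\omega,7)$ has dimension $5$. We denote by $\SU_{12}(2,\omega,7)$ the union of those components of the moduli space of pairs $(C,E)$, with $E\in SU_C(2,\omega,7)$, which dominate $\cM_{12}$. Such a pair gives a map from $C$ to $\Gr(2,7)$, and one would like to describe its image and the birational type of the space of pairs. As far as we know, no such description was available, and the space was not known to be uniruled.

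\subsection*{Main contributions}

Let $G=\Gr(2,7)\subset\PP^{20}$, and represent its points as $u\wedge v$, with $u,v$ row vectors of length $7$. For a triple $A=(A_1,A_2,A_3)$ of $7\times5$ matrices, set
\[
\mu_A(u\wedge v)=\sum_{i=1}^3 uA_i\wedge vA_i\ \in\ \Lambda^2\CC^5 .
\]
For $\beta\in\Lambda^2\CC^5$, let $C_{A,\beta}\subset G$ be the closure of the set of points where $\mu_A$ is a non-zero multiple of $\beta$.

\begin{theorem}\label{thm:model}
For general $(A,\beta)$, the variety $C_{A,\beta}$ is a smooth canonical curve of genus $12$. Its linear span meets $G$ in the union of $C_{A,\beta}$ and a smooth curve of genus $10$ and degree $20$. The general curve of genus $12$, and indeed the general point of $\SU_{12}(2,\omega,7)$, arises in this way.
\end{theorem}

The pair $(A,\beta)$ turns out to be unique up to the evident changes of coordinates. This leads to our main result.

\begin{theorem}\label{thm:main}
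For a general curve $C$ of genus $12$, the locus $SU_C(2,\omega,7)$ is irreducible. The space $\SU_{12}(2,\omega,7)$ is a rational variety of dimension $38$, and the universal curve over it is rational as well.
\end{theorem}

In particular, our parametrisation of $\cM_{12}$ has irreducible general fibres. This is not so for a parametrisation by space curves of degree $12$, as in \cite{Sernesi}, which factors through a finite cover. The difference matters for rational points.

\begin{corollary}\label{cor:hilbert}
For every number field $k$, the set $\cM_{12}(k)$ is not thin.
\end{corollary}

The argument runs as follows. After the preliminaries of Section \ref{sec:prelim}, we prove the irreducibility in Section \ref{sec:irr}. A Chern class computation shows that every component contains a bundle with a subpencil, and we then connect all such bundles to each other.

Section \ref{sec:rat} contains the construction. We read $A$ as a map of vector bundles on the quintic del Pezzo threefold. It degenerates along a curve $\Gamma$ of genus $10$, which the Serre dual of the tautological bundle embeds in $G$. There $\Gamma$ is cut out by ten hyperplanes, and nine of them link it to $C_{A,\beta}$. Every step can be reversed, and this reduces the rationality to Schofield's theorem on quiver moduli \cite{Schofield}.

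The idea of parametrising curves of genus $11\le g\le14$ through linked curves of smaller genus is due to Verra \cite{Verra}. The use of a spare hypersurface through the auxiliary curve to prescribe a marked point, which we need for the universal curve, is taken from Keneshlou--Tanturri \cite{KT}. No computer verification is used.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Projective spaces and bundles parametrise lines.

\subsection{Brill--Noether theory}\label{sub:BN}

For line bundles we refer to \cite{ACGH}. On a general curve $C$ of genus $12$, every line bundle satisfies $h^0\cdot h^1\le12$. The loci $W^1_7(C)$ and $W^2_{10}(C)$ are finite, and $W^1_8(C)$ is an irreducible surface.

Let $E$ be a stable rank two bundle with $\det E=\omega_C$ and $h^0(E)=k$ on a curve of genus $g$. In the deformation space of the pair $(C,E)$, the condition $h^0\geq k$ is given by $\binom{k+1}2$ equations. Their differentials along the directions fixing $C$ are independent if and only if the Petri map
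\[
\Sym^2H^0(E)\longrightarrow H^0(\Sym^2E)
\]
is injective \cite{BF,MukaiBN}. In that case the locus they define is smooth over the deformation space of $C$, of relative dimension $3g-3-\binom{k+1}2$. Teixidor i Bigas \cite{Teixidor} proved that on a general curve the Petri map is injective for every semistable $E$ with canonical determinant.

Hence a stable bundle with canonical determinant on a general curve of genus $12$ has at most $7$ sections. A strictly semistable one has at most $6$, since $W^3_{11}(C)=\emptyset$. So $SU_C(2,\omega,7)$ is smooth and projective, its components have dimension $5$, and its points are stable bundles with exactly $7$ sections.

\subsection{Liaison}

Fix a vector space $V$ of dimension $7$, and let $G$ be the Grassmannian of its $2$-dimensional quotients, with universal quotient bundle $\cF$. It is arithmetically Cohen--Macaulay of dimension $10$ and degree $42$, with $\omega_G=\cO_G(-7)$ and $H^0(\cO_G(1))=\Lambda^2V$.

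A curve $X\subset G$ cut out by nine hyperplanes has $\omega_X=\cO_X(2)$. Suppose that $X$ is reduced, and is the union of two curves $C$ and $\Gamma$ with no common component. Then $C$ and $\Gamma$ are said to be \emph{linked}, and by \cite{PS}
\begin{equation}\label{eq:link}
\deg C+\deg\Gamma=42,\qquad \cI_C/\cI_X\cong\omega_\Gamma(-2).
\end{equation}

\subsection{The quintic del Pezzo threefold}\label{sub:Y}

Let $N$ be a $3$-dimensional vector space with a non-degenerate symmetric form $q$, and let $T$ be the $5$-dimensional irreducible representation of $\SO(N)$. Then $\Lambda^2T^\vee$ contains a unique copy of $N$, whose non-zero elements all have rank $4$. Let $Y\subset\Gr(2,T)$ be the variety of subspaces which are isotropic for all of them. Let $\cU$ be the tautological subbundle on $Y$ and $\cQ=T/\cU$. We shall use the following facts.
\begin{itemize}
\item $Y=\Gr(2,T)\cap\PP^6$ is a smooth threefold of degree $5$. Its Picard group is generated by $\cO_Y(1)$, and $\omega_Y=\cO_Y(-2)$. Its automorphism group is $\SO(N)$, which has an open orbit $Y^\circ$ with octahedral stabilisers \cite{MU}.
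\item The twists of $\cU$ and $\cQ^\vee$ have no $H^1$ and no $H^2$. The sequence $(\cU,\cQ^\vee,\cO_Y,\cO_Y(1))$ is an exceptional collection, and $\Hom(\cU,\cQ^\vee)=N$ \cite{Orlov,Faenzi}.
\end{itemize}
The evaluation map $\varepsilon\colon\cU\otimes N\to\cQ^\vee$ sends $u\otimes n$ to $n(u,\cdot)$. It is surjective: otherwise $T$ would have a $3$-dimensional isotropic subspace and $Y$ would contain a plane. So $\Lambda_y=\ker\varepsilon_y$ has dimension $3$ for every $y\in Y$.

If $F$ is a $2$-dimensional space, then $F\otimes N$ carries a symplectic form with values in $\Lambda^2F$. We call a subspace of $F\otimes N$ \emph{regular} if it is spanned by three vectors $u_i\otimes n_i$, where $n_1,n_2,n_3$ is an orthogonal basis of $N$ and the $u_i$ are pairwise independent. Regular subspaces are Lagrangian. The general Lagrangian subspace of $F\otimes N\cong N\oplus N$ is the graph of a self-adjoint operator with distinct eigenvalues, so it is regular.

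\begin{lemma}\label{lem:lagr}
The subspace $\Lambda_y\subset\cU_y\otimes N$ is Lagrangian for every $y\in Y$. If $\Lambda\subset F\otimes N$ is regular, there are a unique $y\in Y^\circ$ and an isomorphism $t\colon F\to\cU_y$, unique up to a scalar, such that $(t\otimes1)\Lambda=\Lambda_y$.
\end{lemma}

\begin{proof}
Call \emph{frame} an unordered triple of lines spanned by an orthogonal basis of $N$. The octahedral subgroups are the stabilisers of frames, and they are their own normalisers. So frames correspond bijectively to points of $Y^\circ$.

Let $y$ correspond to the frame of $n_1,n_2,n_3$, with stabiliser $\mathfrak S_4$. Under this group, $T$ is the sum of two irreducible representations of dimensions $2$ and $3$. Hence $\cU_y$ is the first one, and the Klein subgroup acts trivially on it. The isotypic components of $\cU_y\otimes N$ for the Klein subgroup are then the spaces $\cU_y\otimes n_i$, which $\mathfrak S_4$ permutes in all possible ways. Therefore $\Lambda_y$ is spanned by vectors $u_i\otimes n_i$. If two of the $u_i$ were proportional, all three would be, and they would span an invariant line. Thus $\Lambda_y$ is regular, and the first claim follows by continuity.

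The only decomposable vectors in a regular subspace are the multiples of the $u_i\otimes n_i$. So $\Lambda$ determines its frame, hence $y$, and $t$ is determined by matching two triples of distinct points of a projective line.
\end{proof}

\subsection{Genericity}\label{sub:gen}

We shall often use the following consequence of generic smoothness. Suppose that a vector bundle $\mathcal H$ on a smooth variety is generated by a finite-dimensional space of sections, and let $Z$ be a locally closed subscheme of pure codimension $c$ in its total space. Then the preimage of $Z$ under a general section is empty or of pure codimension $c$, and it is smooth if $Z$ is.

For a vector space $W'$ and a symplectic space $(R,\Omega)$, consider
\[
m\colon\Hom(W',R)\to\Lambda^2W'^\vee,\qquad m(\varphi)=\varphi^*\Omega .
\]
As $\psi$ varies in $\Hom(W',R)$, the form $\Omega(\psi\,\cdot,\varphi\,\cdot)$ runs over all bilinear forms on $W'\times(W'/\ker\varphi)$. Hence
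\begin{equation}\label{eq:dm}
\operatorname{im}(dm_\varphi)=\{\beta\in\Lambda^2W'^\vee \mid \beta|_{\ker\varphi}=0\}.
\end{equation}
In particular, $m$ is a submersion wherever $\dim\ker\varphi\le1$.

\section{On the irreducibility of $SU_C(2,\omega,7)$}\label{sec:irr}

Table \ref{tab} lists, for a general curve of small genus, the largest $k$ for which $SU_C(2,\omega,k)$ is non-empty. The descriptions come from \cite{MukaiGr,Mukai11,MukaiFano,FJP}. The last row shows that these loci can be disconnected, so the irreducibility needs a proof.

\begin{table}[h!bt]
\centering
\begin{tabular}{c|ccl}\toprule
$g$&$k$&dimension&description\\\midrule
6&5&0&one point\\
7&5&3&Fano threefold of genus $7$\\
8&6&0&one point\\
9&6&3&singular quartic threefold\\
10&6&6&\\
11&7&2&K3 surface\\
12&7&5&\\
13&8&0&three points\\\bottomrule
\end{tabular}
\caption{the last non-empty locus $SU_C(2,\omega,k)$ on a general curve.\label{tab}}
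\end{table}

In this section $C$ is a general curve of genus $12$ and $B=SU_C(2,\omega,7)$. A \emph{subpencil} of a bundle is a line subbundle with at least two independent sections.

\subsection{Existence of subpencils}

\begin{lemma}\label{lem:res}
Every component of $B$ contains a bundle with a subpencil.
\end{lemma}

\begin{proof}
Choose a smooth projective fivefold $S$, generically finite over the given component, such that $C\times S$ carries a universal bundle $\cE$. After a further cover extracting a square root of a line bundle, we may assume that $\det\cE$ is the pull-back of $\omega_C$. The direct image $\cV$ of $\cE$ on $S$ is a vector bundle of rank $7$, and the first higher direct image is $\cV^\vee$. Let $s_j$ be the Segre classes of $\cV$. Then $2s_1=-2c_1(\cV)$ is the pull-back of the ample theta class, so $s_1^5>0$.

Let $p\colon\Gr(2,\cV)\to S$ be the bundle of $2$-dimensional subspaces, with Pl\"ucker class $\sigma$. If no bundle in the component has a subpencil, then the wedge product of sections gives a nowhere vanishing map $\cO(-\sigma)\to H^0(\omega_C)\otimes\cO$. Therefore $\sigma^{12}=0$.

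By Pieri's rule, the coefficient in $\sigma^n$ of the Schur class of the partition $(n-j,j)$ is $\binom nj-\binom n{j-1}$. The push-forward of the Schur class of $(5+a,5+b)$ is $s_as_b-s_{a+1}s_{b-1}$, which is zero for $b<0$ \cite[Chapter 14]{Fulton}. Thus
\begin{align*}
p_*\sigma^{12}&=132(s_1^2-s_2)+297s_2=33(4s_1^2+5s_2),\\
p_*\sigma^{13}&=429(s_1s_2-s_3)+572s_3=143(3s_1s_2+s_3),\\
p_*\sigma^{14}&=429(s_2^2-s_1s_3)+1001(s_1s_3-s_4)+1001s_4=143(3s_2^2+4s_1s_3).
\end{align*}
All three classes vanish. In rational cohomology, the first two give $s_2=-\frac45s_1^2$ and $s_3=\frac{12}5s_1^3$. The third then gives $\frac{288}{25}s_1^4=0$, a contradiction.
\end{proof}

\subsection{Connecting the extensions}

We call a line bundle $L$ \emph{admissible} if $\deg L\le11$, $h^0(L)\ge2$ and $h^0(L)+h^1(L)\ge7$. A subpencil of a bundle in $B$ is admissible. Since $h^0(L)h^1(L)\le12$, the possibilities are
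\begin{equation}\label{eq:adm}
(\deg L,h^0(L),h^1(L))=(7,2,6),\quad(8,2,5),\quad(10,3,4).
\end{equation}

Put $M=\omega_C\otimes L^{-1}$. We use the standard description of extensions, as in \cite{Voisin}. A class $e\in\Ext^1(M,L)=H^0(M^2)^\vee$ gives a bundle $E_e$ whose coboundary map is the symmetric form $(s,s')\mapsto e(ss')$ on $H^0(M)$. If this form has rank $r$, then $h^0(E_e)=h^0(L)+h^1(L)-r$. For an effective divisor $Z$, the subsheaf $M(-Z)$ lifts to $E_e$ if and only if $e$ vanishes on $H^0(M^2(-Z))$.

For admissible $L$, let $X_L\subset\PP(\Ext^1(M,L))$ be the set of classes with $h^0(E_e)\ge7$. If such an $E_e$ is not stable, a subbundle of degree at least $11$ maps non-trivially to $M$. So
\begin{equation}\label{eq:unstable}
E_e\text{ has a subbundle }M(-Z),\text{ with }Z>0\text{ and admissible quotient }L(Z).
\end{equation}

We also need Langton's procedure \cite{Langton}. Consider a family over a discrete valuation ring whose generic fibre belongs to $B$, and whose special fibre has an admissible quotient $L'$. The kernel of the map from the family to $L'$ is a new family, whose special fibre is an extension of $\omega_C\otimes L'^{-1}$ by $L'$. If this extension splits, we repeat the step. The process stops, since otherwise the quotient $L'$ would lift to all orders and destabilise the generic fibre. By semicontinuity, the last special fibre is given by a class in $X_{L'}$.

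\begin{theorem}\label{thm:irr}
The variety $B$ is connected.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:res}, it is enough to show that all stable bundles coming from the sets $X_L$ lie in one component. Recall that distinct components are disjoint.

\emph{Degree $8$.} Here $X_L$ is the projectivised annihilator of the image of $\Sym^2H^0(M)\to H^0(M^2)$. These spaces have dimensions $15$ and $17$, so $X_L$ is a linear space of positive dimension.

Only finitely many of its points are not stable. Indeed, in \eqref{eq:unstable} we must have $L(Z)\in W^2_{10}(C)$, which leaves finitely many divisors $Z$, all of degree $2$. Moreover, $M$ is base point free because $W^2_9(C)=\emptyset$. So $\Sym^2H^0(M)$ has non-zero image in $H^0(M^2|_Z)$, and each $Z$ gives at most one point of $X_L$.

The union of the $X_L$ is closed in a projective bundle over $W^1_8(C)$, and has a unique component dominating this surface. The stable part of that component maps to a single component $B_0$ of $B$. It meets every $X_L$, because all fibres of the dominating component have positive dimension. Since the stable part of $X_L$ is irreducible, it maps to $B_0$.

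\emph{Degree $10$.} Now $X_L$ is a linear space, and all its points are stable by \eqref{eq:adm} and \eqref{eq:unstable}. As $C$ is not a smooth plane curve, there is a divisor $Z$ of degree $2$ with $L(-Z)\in W^1_8(C)$. This divisor imposes only one condition on $|M(Z)|$. Hence some non-zero functional on $H^0(M(Z)^2|_Z)$ annihilates the image of $\Sym^2H^0(M(Z))$. It defines a point of $X_{L(-Z)}$ whose bundle contains $M$. By \eqref{eq:unstable}, $M$ is a subbundle, with quotient $L$.

We approach this point along the stable part of $X_{L(-Z)}$ and apply Langton's procedure. The result is a point of $X_L$ lying in $B_0$. So all of $X_L$ maps to $B_0$.

\emph{Degree $7$.} A non-zero class with vanishing coboundary would give a bundle with $8$ sections. Such a bundle cannot be stable. It cannot satisfy \eqref{eq:unstable} either, since that bounds the number of sections by $7$. So $\Sym^2H^0(M)\to H^0(M^2)$ is surjective, and its kernel has dimension $21-19=2$.

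The bundle $M$ embeds $C$ in $\PP^5$, and $X_L$, the locus of classes of rank one, is the intersection of the two quadrics containing $C$. A component of it containing $C$ is a non-degenerate threefold. It cannot have degree $3$, as it would then lie on three quadrics. Therefore $X_L$ is an irreducible threefold. By \eqref{eq:unstable}, its non-stable points lie on $C$ or on finitely many planes of the extension space. So its general point is stable.

The bundle given by a point $x\in C\subset X_L$ has quotient $L(x)$. For general $x$, there is no effective $Z$ with $L(x+Z)\in W^2_{10}(C)$, so all points of $X_{L(x)}$ are stable. Langton's procedure shows that one of them is a limit of stable points of $X_L$. Hence the stable part of $X_L$ maps to $B_0$.
\end{proof}

\section{On the rationality of $\SU_{12}(2,\omega,7)$}\label{sec:rat}

Let $W$ be a vector space of dimension $5$ and let $A\in\Hom(W,V\otimes N)$. In an orthonormal basis of $N$, this is a triple of maps $A_i\colon W\to V$. It induces a map of bundles
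\[
\varphi\colon W\otimes\cO_G\longrightarrow\cF\otimes N .
\]
For every $P\in G$ the assignment $A\mapsto\varphi_P$ is surjective, so Section \ref{sub:gen} applies. The map $\mu_A$ of the introduction is $P\mapsto m(\varphi_P)$. Its coordinates are the linear forms in the image of
\[
\kappa_A\colon\Lambda^2W\to\Lambda^2V,\qquad w\wedge w'\mapsto\sum_iA_iw\wedge A_iw' .
\]
We denote their zero scheme by $\Gamma_A\subset G$.

\subsection{The auxiliary curve of genus $10$}

\begin{proposition}\label{prop:gamma}
Let $A$ be general. Then $\kappa_A$ is injective, and $\Gamma=\Gamma_A$ is a smooth connected curve of genus $10$ and degree $20$. There is an embedding $\iota\colon\Gamma\to Y$ with an exact sequence
\begin{equation}\label{eq:dual}
0\to\cO_Y(-2)\to W\otimes\cQ\xrightarrow{\ A\ }V\otimes\cU^\vee\to\iota_*\omega_\Gamma\to0 ,
\end{equation}
whose last map identifies the quotient $V\otimes\cO_\Gamma\to\cF|_\Gamma$ with $V\otimes\cO_\Gamma\to\iota^*\cU\otimes\omega_\Gamma$. Moreover, $\iota(\Gamma)$ spans $\PP^6$ and $H^0(\iota^*\cU^\vee)=T^\vee$.
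\end{proposition}

\begin{proof}
In the $30$-dimensional space $\Hom(W,\CC^2\otimes N)$, the maps with isotropic image of dimension $3$, $2$, $1$ form irreducible varieties of dimension $21$, $17$, $10$. By \eqref{eq:dm}, the differential of $m$ has rank $9$ along the first one, so the scheme $m^{-1}(0)$ is smooth there. Hence $\Gamma$ is empty or a smooth curve, and $\varphi_P(W)$ is Lagrangian for every $P\in\Gamma$. It is regular for all but finitely many $P$.

On $Y$, the tensor $A$ defines a map $\alpha\colon V^\vee\otimes\cU\to W^\vee\otimes\cQ^\vee$, which sends $t\colon V\to\cU_y$ to $\varepsilon_y\circ(t\otimes1)\circ A$. Let $Z$ be the subscheme of the $16$-dimensional variety $\PP(V^\vee\otimes\cU)$ defined by $\alpha(t)=0$. If $t$ is surjective, this equation imposes $15$ independent conditions on $A$.

The points where $t$ has rank one form a variety of dimension $10$. If the image of $t$ is spanned by $u$, the number of conditions is five times the rank of $N\to T^\vee$, $n\mapsto n(u,\cdot)$. This rank is $3$ for general $u$. It is always at least $2$, because a pencil of skew forms on $T/\langle u\rangle$ has a degenerate member. Since $\PP(\cU)\to\PP(T)$ is surjective, we get $15$ conditions outside a locus of dimension at most $9$, and $10$ conditions on that locus.

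So, for general $A$, the scheme $Z$ is empty or a smooth curve, $t$ is surjective at each of its points, and only finitely many of them lie over $Y\setminus Y^\circ$. In particular, the degeneracy scheme $D$ of $\alpha$ has dimension at most $1$. We thus have the Hilbert--Burch resolution
\begin{equation}\label{eq:HB}
0\to V^\vee\otimes\cU\xrightarrow{\ \alpha\ }W^\vee\otimes\cQ^\vee\to\cI_D(2)\to0 ,
\end{equation}
whose dual is \eqref{eq:dual} with $D$ in place of $\iota(\Gamma)$.

By Section \ref{sub:Y}, the sheaves $\cI_D(1)$ and $\cI_D(2)$ have no cohomology, and $H^1(\cI_D)=0$. Hence $\chi(\cO_D(1))=7$ and $\chi(\cO_D(2))=23$. So $D$ is a connected curve of degree $16$ and arithmetic genus $10$ which spans $\PP^6$. By Serre duality, $\cQ^\vee\otimes\cU^\vee(-2)$ has no cohomology and $\cU\otimes\cU^\vee(-2)$ has only $H^3$. Then \eqref{eq:HB} gives $H^0(\cU^\vee|_D)=H^0(\cU^\vee)=T^\vee$.

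The fibres of $Z\to D$ are linear spaces. Therefore $Z$ is connected, hence irreducible, and no fibre is a line. So $\alpha$ has corank exactly one along $D$, and $Z\cong D$.

The quotients $t$ define a morphism $f\colon D\to G$ with $f^*\cF=\cU\otimes\omega_D$, a bundle of degree $36-16=20$. The equation $\alpha(t)=0$ says that $\varphi_{f(y)}(W)\subset\Lambda_y$. By Lemma \ref{lem:lagr}, $f$ maps $D$ to $\Gamma$, and all but finitely many points of $\Gamma$ have exactly one preimage. As both curves are smooth, $f\colon D\to\Gamma$ is an isomorphism. We let $\iota$ be its inverse.

Finally, if $\kappa_A$ were not injective, $\Gamma$ would be cut out by nine hyperplanes and would have degree $42$.
\end{proof}

\subsection{The linked curve}

Let $\widetilde G\subset G\times\PP(\Lambda^2W^\vee)$ be the closure of the graph of $\mu_A$. It is the blow-up of $G$ along $\Gamma$. We write $\Delta$ for the exceptional divisor, $H$ for the hyperplane class of $G$, and $\Phi\colon\widetilde G\to\PP^9$ for the second projection, which is given by the class $H-\Delta$. The fibres of $\Phi$ are subschemes of $G$. Since $K_{\widetilde G}=-7H+8\Delta$, any one-dimensional fibre $C$ satisfies
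\begin{equation}\label{eq:adj}
\omega_C\cong\cO_C(1).
\end{equation}
By \eqref{eq:dm}, the fibre over $[\beta]$ meets $\Delta$ exactly over the points $P\in\Gamma$ with $\beta|_{\ker\varphi_P}=0$. For fixed $\beta\ne0$ and general $A$, there are only finitely many such points.

\begin{proposition}\label{prop:C}
For general $(A,\beta)$, the curve $C=C_{A,\beta}$ is the fibre of $\Phi$ over $[\beta]$. It is a smooth canonical curve of genus $12$. The space of linear forms vanishing on it is $\kappa_A(\beta^\perp)$, and these forms link it to $\Gamma$.
\end{proposition}

\begin{proof}
Let $X$ be the zero scheme of the $9$-dimensional space $\kappa_A(\beta^\perp)$. Outside $\Gamma$ it coincides with the general fibre of $\Phi$, which is empty or a smooth curve. It is also smooth at the points $P\in\Gamma$ with $\beta|_{\ker\varphi_P}\neq0$. So $X$ is a generically reduced complete intersection, hence reduced. By \eqref{eq:link}, the fibre is a curve of degree $22$. It has no component in $\Delta$, so it equals $C$.

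Since $\widetilde G$ is irreducible, the Stein factorisation of $\Phi$ shows that all connected components of $C$ have the same genus $h$. If there are $c$ of them, \eqref{eq:adj} gives $c(h-1)=11$. The case $h=2$ is impossible because $\omega_C$ is very ample. So $c=1$ and $h=12$.

The bundle $\omega_\Gamma(-1)$ has degree $-2$. By \eqref{eq:link} we get $H^0(\cI_C(1))=H^0(\cI_X(1))=\kappa_A(\beta^\perp)$. Hence $C$ spans a $\PP^{11}$ and is canonically embedded.
\end{proof}

The bundle $E=\cF|_C$ has canonical determinant. To control its sections we specialise $\beta$ to a form of rank two, for which the curve acquires a plane model.

\begin{proposition}\label{prop:petri}
For general $(A,\beta)$, we have $H^0(E)=V$ and the Petri map of $E$ is injective.
\end{proposition}

\begin{proof}
Fix a form $\beta_0$ of rank $2$, and write $W=W_0\oplus W_1$ with $W_0=\ker\beta_0$ of dimension $3$. Let $A$ be general and let $C_0$ be the fibre of $\Phi$ over $[\beta_0]$.

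Suppose that $m(\varphi_P)$ is a non-zero multiple of $\beta_0$. Then $\varphi_P(W_1)$ is a symplectic plane, and $\varphi_P(W_0)$ is isotropic in its $4$-dimensional orthogonal complement. So $\varphi_P$ has a non-zero kernel, contained in $W_0$. The maps of this kind with a kernel of dimension at least $2$ depend on $12+6$ parameters. They have codimension $12$, so they do not occur on $G$. By \eqref{eq:dm}, $C_0$ is therefore smooth of dimension $1$ outside $\Delta$. It meets $\Delta$ in finitely many points. Hence $\Phi$ is flat along $C_0$, and $C_0$ is a reduced curve. By semicontinuity it suffices to show that, for $E_0=\cF|_{C_0}$, the map $V\to H^0(E_0)$ is bijective and $\Sym^2V\to H^0(\Sym^2E_0)$ is injective.

On $\PP^2=\PP(W_0)$, the tensor $A$ defines a vector bundle $\cT$ of rank $4$ by
\begin{equation}\label{eq:steiner}
0\to N^\vee\otimes\cO(-1)\to V\otimes\cO\to\cT\to0 .
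\end{equation}
The pairs $([w],P)$ with $\varphi_P(w)=0$ form the Grassmann bundle $\pi\colon\mathbb G\to\PP^2$ of rank two quotients of $\cT$. It has dimension $6$ and canonical class $3\ell-4H$, where $\ell$ is the class of a line.

On $\mathbb G$, the map $\varphi$ factors through $W/\cO(-\ell)=\mathcal R\oplus W_1$, where $\mathcal R=T_{\PP^2}(-1)$. The form $m(\varphi)$ is a multiple of $\beta_0$ if and only if it vanishes on
\[
\cB=\Lambda^2\mathcal R\oplus(\mathcal R\otimes W_1)\cong\cO(1)\oplus T_{\PP^2}(-1)^{\oplus2},
\]
a bundle of rank $5$ with determinant $\cO(3)$. Let $\widetilde C\subset\mathbb G$ be the zero scheme of the resulting section of $\pi^*\cB^\vee(H)$.

On $\Hom(\CC^4,\CC^6)$, the map $m$ is a submersion outside the maps of rank at most $2$, which have codimension $8$. So Section \ref{sub:gen}, applied on $\PP^2\times G$, shows that $\widetilde C$ is a smooth curve on which $m(\varphi)$ has finitely many zeros. By the previous discussion, $\widetilde C\to C_0$ is bijective outside finitely many points, so it is the normalisation. Adjunction gives
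\[
K_{\widetilde C}=(3\ell-4H)+(5H-3\ell)=H .
\]
Comparing with \eqref{eq:adj}, we find $\chi(\cO_{\widetilde C})=\chi(\cO_{C_0})$, and so $\widetilde C\cong C_0$.

We now use the Koszul resolution of $\cO_{\widetilde C}$, with terms $\pi^*\Lambda^j\cB(-jH)$ for $0\le j\le5$. By Bott's theorem for $\Gr(2,4)$ \cite[Chapter 4]{Weyman}, the only non-zero direct images of $\cF(-jH)$ and $\Sym^2\cF(-jH)$ in this range are
\begin{align*}
\pi_*\cF&=\cT, & R^4\pi_*\cF(-5H)&=\cT^\vee\otimes(\det\cT)^{-2},\\
\pi_*\Sym^2\cF&=\Sym^2\cT, & R^2\pi_*(\Sym^2\cF)(-3H)&=(\det\cT)^{-1}.
\end{align*}
Since $\det\cT=\det\cB=\cO(3)$, we obtain exact sequences
\[
0\to\cT^\vee(-3)\to\cT\to\pi_*E_0\to0,\qquad
0\to\Lambda^2\cB^\vee\to\Sym^2\cT\to\pi_*\Sym^2E_0\to0 .
\]
By \eqref{eq:steiner}, $H^0(\cT)=V$ and $H^1(\cT)=H^2(\cT)=0$. Serre duality and the first sequence give $H^0(E_0)=V$. The symmetric square of \eqref{eq:steiner} gives $H^0(\Sym^2\cT)=\Sym^2V$. Finally, $\cB^\vee$ is a subbundle of a trivial bundle and has no sections, so $\Lambda^2\cB^\vee$ has no sections. The second sequence then gives the injectivity of the Petri map.
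\end{proof}

\begin{lemma}\label{lem:stable}
For general $(A,\beta)$, the bundle $E$ is stable.
\end{lemma}

\begin{proof}
We first show that the image of $\kappa_A$ contains no element of rank $2$. For $0\neq\xi\in\Lambda^2W$, the skew form $\kappa_A(\xi)$ on $V^\vee$ is the pull-back of the form $\xi\otimes q$ on $W^\vee\otimes N$. Dividing by the kernel of the latter, we can write $\kappa_A(\xi)=m(\psi)$. Here $\psi$ lies in $\Hom(\CC^7,\CC^6)$ if $\xi$ has rank $2$, and in $\Hom(\CC^7,\CC^{12})$ if $\xi$ has rank $4$. In both cases $A\mapsto\psi$ is surjective.

In the first case, $m(\psi)$ can have rank at most $2$ only if $\psi$ has rank at most $4$. Such maps form an irreducible variety of codimension $6$, whose general member has symplectic image. So we get at least $7$ conditions, while $[\xi]$ has $6$ parameters. In the second case, $m$ is a submersion outside codimension $14$, and the forms of rank at most $2$ have codimension $10$. So we get at least $10$ conditions, while $[\xi]$ has $9$ parameters. This proves the claim.

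If a line subbundle $L\subset E$ had independent sections $v,v'\in V$, then $v\wedge v'$ would vanish on $C$. By Proposition \ref{prop:C} it would lie in the image of $\kappa_A$. So $h^0(L)\le1$, and therefore $h^1(L)=h^0(E/L)\ge6$. Riemann--Roch gives $\deg L\le6$.
\end{proof}

\subsection{Reversing the construction}

The connected group $\mathcal G=\GL(V)\times\GL(W)\times\SO(N)\times\CC^*$ acts on the space of pairs $(A,\beta)$, with the last factor rescaling $\beta$. The isomorphism class of $(C,E)$ is constant on orbits.

\begin{proposition}\label{prop:inverse}
On a dense open set of pairs $(A,\beta)$, two pairs giving isomorphic $(C,E)$ lie in the same $\mathcal G$-orbit.
\end{proposition}

\begin{proof}
Let $(A,\beta)$ and $(A',\beta')$ satisfy the conclusions of Propositions \ref{prop:gamma}, \ref{prop:C} and \ref{prop:petri}, and suppose that they give isomorphic pairs. Since $H^0(E)=V$, after acting by $\GL(V)$ we may assume that they give the same curve $C\subset G$. By Proposition \ref{prop:C},
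\begin{equation}\label{eq:same}
\kappa_A(\beta^\perp)=\kappa_{A'}(\beta'^\perp),
\end{equation}
so they also give the same residual curve $\Gamma$.

We get two embeddings $\iota,\iota'\colon\Gamma\to Y$, and an isomorphism $\iota^*\cU\cong\cF|_\Gamma\otimes\omega_\Gamma^{-1}\cong\iota'^*\cU$. Both embeddings are given by complete spaces of sections. So this isomorphism comes from an element $g\in\GL(T)$ with $g\iota=\iota'$. The two curves span $\PP^6$, so $g$ preserves $Y$ and is a scalar multiple of an element of $\SO(N)$. Acting on $A$ by this element does not change $\kappa_A$. We may therefore assume that $\iota=\iota'$, and that the two surjections $V\otimes\cU^\vee\to\iota_*\omega_\Gamma$ have the same kernel $\mathcal N$.

By \eqref{eq:dual}, $\mathcal N$ is the quotient of $W\otimes\cQ$ by $\cO_Y(-2)$. Since $\cQ$ is simple and $H^0(\cQ^\vee(-2))=H^1(\cQ^\vee(-2))=0$, the map $A$ identifies $W$ with
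\[
\Hom(\cQ,\mathcal N)\subset\Hom(\cQ,V\otimes\cU^\vee)=V\otimes N .
\]
The same holds for $A'$, so after acting by $\GL(W)$ we have $A=A'$. As $\kappa_A$ is injective, \eqref{eq:same} shows that $\beta$ and $\beta'$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The first two assertions are Propositions \ref{prop:gamma} and \ref{prop:C}. The pairs $(A,\beta)$ form a space of dimension $115$. The group $\mathcal G$ has dimension $78$, and a one-dimensional group of scalars acts trivially. By Proposition \ref{prop:inverse}, the pairs $(C,E)$ we have constructed depend on at least $38$ moduli.

By Proposition \ref{prop:petri}, Lemma \ref{lem:stable} and Section \ref{sub:BN}, the deformations of such a pair which keep seven sections form a smooth space of dimension $38$ dominating $\cM_{12}$. So our pairs are dense in a component of $\SU_{12}(2,\omega,7)$. By Theorem \ref{thm:irr}, there is no other component.
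\end{proof}

\subsection{The rationality}

We regard $A$ as a representation of dimension $(5,7)$ of the quiver with two vertices and three parallel arrows. Since $5^2+7^2-3\cdot35=-31<0$, the general such representation is stable. As $5$ and $7$ are coprime, the stable representations have a fine moduli space $\cK$, of dimension $32$ \cite{King}. Schofield \cite{Schofield} proved that quiver moduli spaces attached to indivisible Schur roots are rational, so $\cK$ is rational.

The group $\GL(N)$ acts on $\cK$. After twisting by suitable powers of $\det V$ and $\det W$, the spaces $V$ and $W$ descend to $\GL(N)$-equivariant vector bundles $\cV$ and $\cW$ on $\cK$.

\begin{lemma}\label{lem:free}
The action of $\SO(N)$ on $\cK$ is generically free.
\end{lemma}

\begin{proof}
The stabiliser of a general point acts faithfully on the curve $\iota(\Gamma)$, so it is finite. Let $g\in\SO(N)$ have prime order $p$; its eigenvalues are $1,\zeta,\zeta^{-1}$. If $g$ fixes $[A]$, it lifts to automorphisms of $V$ and $W$ fixing $A$. Since $A$ is stable, we can rescale them to have order dividing $p$. Let $v_i$ and $w_i$, for $i\in\mathbb Z/p$, be the dimensions of their eigenspaces. The corresponding part of the fixed locus has dimension
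\[
1+\sum_iw_i(v_{i-1}+v_i+v_{i+1})-\sum_iv_i^2-\sum_iw_i^2 .
\]
For $p\ge3$ this is at most $1+35-7-5=24$. For $p=2$ it equals $\frac12(33-a^2-ab-b^2)\le16$, where $a=v_0-v_1$ and $b=w_0-w_1$. There are countably many conjugacy classes of such elements $g$, each of dimension $2$. Since $24+2<32$, the general stabiliser is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For general $C$, the locus $SU_C(2,\omega,7)$ is smooth, non-empty by Theorem \ref{thm:model}, and connected by Theorem \ref{thm:irr}. By Theorem \ref{thm:model} and Proposition \ref{prop:inverse}, the space $\SU_{12}(2,\omega,7)$ is birational to $\PP(\Lambda^2\cW^\vee)/\SO(N)$.

We use the no-name lemma \cite{BK}: for a generically free action, an equivariant vector bundle descends to a dense open subset of the quotient. Write $\cK'$ for the rational quotient $\cK/\SO(N)$, and $\sim$ for birational equivalence. By Lemma \ref{lem:free}, we can apply the no-name lemma both to $\Lambda^2\cW^\vee$ and to the trivial bundle with fibre $\operatorname{End}(N)$, on which $\SO(N)$ acts by left multiplication. This gives
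\[
\SU_{12}(2,\omega,7)\ \sim\ \cK'\times\PP^9\ \sim\ \cK'\times\mathbb A^9\ \sim\ \bigl(\cK\times\GL(N)\bigr)/\SO(N).
\]
The action on $\cK$ extends to $\GL(N)$. So $(x,h)\mapsto(h^{-1}x,\SO(N)h)$ identifies the last variety with $\cK\times(\SO(N)\backslash\GL(N))$. The second factor is the variety of pairs $(Q,d)$, with $Q$ a symmetric $3\times3$ matrix and $d^2=\det Q\ne0$. This equation is linear in a diagonal entry of $Q$, so the second factor is rational. Hence $\SU_{12}(2,\omega,7)$ is rational.

Finally, a general point $P\in G$ lies on exactly nine independent hyperplanes through $\Gamma_A$ in the image of $\kappa_A$. It therefore lies on exactly one linked curve, namely $C_{A,\mu_A(P)}$. So the universal curve is birational to the quotient by $\SO(N)$ of the bundle of rank two quotients of $\cV$. By the no-name lemma this is birational to $\cK'\times\mathbb A^{10}$, which is rational.
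\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
The assignment $(A,\beta)\mapsto[C_{A,\beta}]$ is a dominant rational map $\mathbb A^{115}\dashrightarrow\cM_{12}$ defined over $\mathbb Q$. Its generic fibre is geometrically irreducible, because $\mathcal G$ is connected and $SU_C(2,\omega,7)$ is irreducible. So an irreducible cover of $\cM_{12}$ of degree at least $2$ pulls back, over a dense open set, to an irreducible cover of the same degree. Hence the preimage of a thin set is thin. By Hilbert's irreducibility theorem, $\mathbb A^{115}(k)$ is not thin \cite[Chapter 3]{Serre}.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not decide whether $\cM_{12}$ itself is rational or stably rational. The construction depends on the choice of a point in the fivefold $SU_C(2,\omega,7)$, and we do not know a rational way of making this choice.
\end{remark}

\end{document}
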